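# Lattice quantize-map-and-forward via a collision bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Özgür and Diggavi proved that nested lattice codes with structured relay maps achieve the Gaussian min-cut value of any relay network to within $2+\log 2$ nats per receive antenna. We give a short, self-contained proof with a smaller constant. It treats cyclic and multi-antenna networks directly. It needs no existence theorem for good lattices, no joint typicality, no layering and no time expansion. Each relay rounds its samples and applies an affine map modulo a prime. The analysis bounds the probability that two runs of the network, with different messages, look the same at the destination.

## 1. The result

Logarithms are natural. A Gaussian relay network has $N$ nodes, including a source $s$ and a destination $d$. Node $i$ has $M_i$ transmit antennas and $N_i$ receive antennas. At each time it receives

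$$
y_i=\sum_{j\ne i}H_{ij}x_j+z_i ,
$$

where the noises $z_i\sim\mathcal{CN}(0,I)$ are independent across nodes and times. Each node has average power at most $P$. A relay's input may depend only on its earlier outputs. A rate $R$ is *achievable* if there are codes of length $T\to\infty$ with at least $e^{TR}$ equally likely messages and error probability tending to zero.

A *cut* is a set of nodes $\Omega$ with $s\in\Omega$ and $d\notin\Omega$. Put

$$
C=\min_\Omega I(x_\Omega;y_{\Omega^c}\mid x_{\Omega^c}),\qquad x_j\sim\mathcal{CN}\big(0,(P/M_j)I\big)\ \text{independent}.
$$

The main theorem of Özgür and Diggavi [1, Theorem 2.1] says that nested lattice codes for transmission and quantization, with structured maps at the relays, achieve every rate

$$
R\le C-(2+\log 2)\sum_{i\ne s}N_i .
$$

We prove the following.

**Theorem 1.** *In every Gaussian relay network, nested lattice codes for transmission and quantization, with affine lattice-to-lattice maps at the relays, achieve every rate*

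$$
R<C-\kappa\sum_{i\ne s}N_i ,
$$

*where*

*(a) $\kappa=\log(5\pi e/3)\approx2.656$, with $\|x_j(t)\|^2\le P$ at every node and every time;*

*(b) $\kappa=\log(2\pi e/3)\approx1.739$, under the average power constraint.*

Since $5\pi<6e$, the constant in (a) is strictly less than $\log(2e^2)=2+\log2$. So part (a) already contains the theorem of [1], including its endpoint. The constant in (b) is about $2.51$ bits, so it is also smaller if the constant of [1] is read in bits. Section 4 deduces the two capacity approximations of [1], for full-duplex and half-duplex networks.

### Previous proofs

Avestimehr, Diggavi and Tse [2] introduced quantize-map-and-forward and proved the first constant gap, using unstructured random maps. They treat layered networks first. They reach general networks by time expansion and a submodularity argument.

The noisy network coding theorem of Lim, Kim, El Gamal and Chung [3] gives the simplest earlier proof of a constant gap for general networks that I know. It replaces time expansion by block Markov coding and joint typicality decoding. Its loss from $C$ is at most $\log 2$ per receive antenna, which is better than ours. Its codebooks are unstructured, however, so it does not prove the lattice theorem.

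The proof in [1] uses lattices that are simultaneously Rogers-good and Poltyrev-good, a goodness theorem for random fine lattices, and a comparison of discrete lattice distributions with Gaussians. It is written for real, single-antenna, layered networks and refers to [2] for time expansion. Muralidhar and Kumar [4] use scalar quantization and random linear maps, as we do. Their result is for layered networks and has a gap of order $N^2$.

### What is new

The main contribution is the proof, which consists of three lemmas.

1. Across a single cut, two independent transmissions give the same quantized output with probability at most about $e^{-C}$.
2. Run the network twice with different messages. Each relay encodes its whole past, so the set of nodes that can tell the runs apart only grows. It changes fewer than $N$ times. Hence the destination sees the same thing in both runs with probability at most about $e^{-TC}$.
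3. The quantizers are coarse, so the destination's observation is not too unlikely under the true message.

Markov's inequality then finishes the proof. There is no union bound over the relays' quantization indices, as there is in [1] and [3]. Only textbook analysis and probability are used.

The statement also improves on [1]: the constant is smaller, and part (a) holds under a peak power constraint. Encoding and relaying take $O(T^2)$ operations, including quantization, whereas the complexity claim in [1] assumes an efficient nearest-point algorithm for its lattices. As in [1], the decoder is not claimed to be efficient.

Several ideas are borrowed. Distinguishability of two messages comes from Ahlswede, Cai, Li and Yeung [5] and from [2]. Haeupler [6] analyzed noiseless linear network coding through a growing set of nodes. The entropy calculation for a dithered quantizer is classical [7]. Lemma 3 is related to bounds on sections and marginals of the cube [8, 9], which are usually proved with the Brascamp–Lieb inequality. We use a Gaussian mixture instead, a device applied to volumes of sections in [10].

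## 2. The code

### Normalization

Split all signals into real and imaginary parts. Multiply the outputs by $\sqrt2$ and the input of node $j$ by $\sqrt{2M_j/P}$, and discard the source's outputs. The network becomes

$$
y_i=\sum_{j}A_{ij}x_j+z_i,\qquad x_j\in\mathbb R^{m_j},\quad y_i\in\mathbb R^{n_i},\quad z_i\sim\mathcal N(0,I), \tag{1}
$$

with $m_j=2M_j$ and $n_i=2N_i$. The power constraint now says that each node's input coordinates have mean square at most $1$. With $A_\Omega=(A_{ij})_{i\notin\Omega,\,j\in\Omega}$, the Gaussian mutual information formula gives

$$
C=\min_\Omega\ \tfrac12\log\det(I+A_\Omega A_\Omega^\top). \tag{2}
$$

Let $n=\sum_{i\ne s}n_i$. Choose the amplitude $a=1$ for part (a) and $a=\sqrt3$ for part (b). Put

$$
\Delta=\frac{2a}{\sqrt3},\qquad \gamma=\frac12\log\Big(2\pi e\Big(\frac1{\Delta^2}+\frac1{12}\Big)\Big).
$$

In both cases $2\gamma=\kappa$, so $n\gamma=\kappa\sum_{i\neq s}N_i$.

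### Operation of the nodes

Let $p$ be an odd prime. Write $[\,\cdot\,]$ for the coordinatewise representative modulo $p$ in $\{-\frac{p-1}2,\dots,\frac{p-1}2\}$. The message is a vector $w\in\mathbb F_p^k$.

**Quantize.** At time $t$, each node $i\neq s$ computes

$$
q_i(t)=\operatorname{round}\big(y_i(t)/\Delta+u_i(t)\big)\in\mathbb Z^{n_i},
$$

where $u_i(t)$ is a dither. Its *record* before time $t$ is

$$
r_i(t)=\big(q_i(1),\dots,q_i(t-1)\big)\bmod p .
$$

The source's record is always $r_s(t)=w$.

**Map and forward.** At time $t$, each node $j$ sends

$$
x_j(t)=\frac{2a}{p}\,\big[\,G_j(t)\,r_j(t)+v_j(t)\,\big]. \tag{3}
$$

Here $G_j(t)$ is a matrix and $v_j(t)$ a vector over $\mathbb F_p$, each with $m_j$ rows. Every coordinate of $x_j(t)$ lies in the set $\mathcal X_p$ of midpoints of $p$ equal subintervals of $[-a,a]$.

**The ensemble.** The *code* is the collection of all $G_j(t)$, $v_j(t)$ and $u_i(t)$. We draw all their entries independently, uniformly from $\mathbb F_p$ for $G$ and $v$, and uniformly from $[-\frac12,\frac12)$ for $u$.

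**Decode.** Let $r=r_d(T+1)$ be the destination's final record. For a given code, let $L(r\mid w)$ be the probability, over the channel noise, that message $w$ produces the final record $r$. Fix $\varepsilon>0$. A message $w$ *passes* if

$$
L(r\mid w)\ge\tau:=e^{-T(n\gamma+\varepsilon)} .
$$

The destination outputs the passing message if there is exactly one.

### These are nested lattice codes

Stack the $T$ time steps. Relay $j$ quantizes with the nested pair $p\Delta\mathbb Z^{n_jT}\subset\Delta\mathbb Z^{n_jT}$. It takes the fine lattice point nearest to $y_j+\Delta u_j$ and reduces it modulo the coarse lattice, obtaining $\hat y_j=\Delta[q_j]$.

Pad the matrices $G_j(t)$ with zeros and stack them into a matrix $G_j$. Let $\mathcal C_j$ be its column space over $\mathbb F_p$. The transmit lattices are the nested pair

$$
\Lambda_j=2a\,\mathbb Z^{m_jT}\ \subseteq\ \Lambda_j'=\frac{2a}{p}\big(\mathcal C_j+p\,\mathbb Z^{m_jT}\big),
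$$

and (3) becomes

$$
x_j=\frac{2a}{p}\big(G_j\,\hat y_j/\Delta+v_j\big)\bmod\Lambda_j .
$$

At the source, $w$ replaces $\hat y_j/\Delta$. Thus each transmit codebook is a translate of the Construction A lattice $\Lambda'_j$, intersected with the Voronoi cell of $\Lambda_j$. The relay map is the lattice-to-lattice map of [1, equation (22)], with cubic coarse lattices and a strictly block lower triangular matrix $G_j$.

Theorem 1 therefore follows from the next statement.

**Proposition 2.** *Consider any real network (1), with arbitrary dimensions $m_j$ and $n_i$, and let $0<R<C-n\gamma$. For a sufficiently large fixed prime $p$, codes of the above form achieve $R$ and meet the power constraint.*

## 3. Proof

### Collisions across one cut

**Lemma 3.** *Let $A$ be a real $\ell\times m$ matrix. Let $Y,Y'$ be independent copies of $AX+Z$, where $X$ is uniform on $\mathcal X_p^m$ and $Z\sim\mathcal N(0,I_\ell)$ is independent of $X$. Then*

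$$
\limsup_{p\to\infty}\ \sup_{b\in\mathbb R^\ell}\ \Pr\Big(\operatorname{round}(Y/\Delta+b)\equiv\operatorname{round}(Y'/\Delta+b)\ (\mathrm{mod}\ p)\Big)\le\det(I+AA^\top)^{-1/2}.
$$

*Proof.* If the two integer vectors are congruent but unequal, then $\|Y-Y'\|_\infty\ge(p-1)\Delta$. Since $X\in[-a,a]^m$, this has probability tending to zero.

The vectors are equal exactly when $Y$ and $Y'$ lie in the same cell of a partition into cubes $Q$ of volume $\Delta^\ell$. Let $g$ be the density of $Y$, and let $\phi_p$ be the characteristic function of one coordinate of $X$. By Cauchy–Schwarz and Plancherel, the probability of equality is

$$
\sum_Q\Big(\int_Q g\Big)^2\le\Delta^\ell\int g^2=\Big(\frac{\Delta}{2\pi}\Big)^{\ell}\int_{\mathbb R^\ell}e^{-\|\xi\|^2}\prod_{j=1}^m\big|\phi_p\big((A^\top\xi)_j\big)\big|^2\,d\xi . \tag{4}
$$

The right side does not depend on $b$. By dominated convergence, its limit as $p\to\infty$ is the same expression with $\sin(a\theta)/(a\theta)$ in place of $\phi_p(\theta)$.

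For all real $\theta$,

$$
\Big(\frac{\sin\theta}{\theta}\Big)^2\le\frac1{1+\theta^2/3}.
$$

For $\theta^2\ge3/2$ this follows from $\sin^2\theta\le1$. For $\theta^2<3/2$, Euler's product shows that the left side is $\prod_{h\ge1}\big(1-\frac{\theta^2}{\pi^2h^2}\big)^2\le e^{-\theta^2/3}$, which is at most the right side.

Put $c=a^2/3=\Delta^2/4\le1$. Let $W_1,\dots,W_m$ be independent exponential variables of mean $1$, and let $W=\operatorname{diag}(W_j)$. Then

$$
\Big(\frac{\sin a\theta}{a\theta}\Big)^2\le\frac1{1+c\theta^2}=\mathbb E\,e^{-cW_j\theta^2}.
$$

Hence the limit of the right side of (4) is at most

$$
\Big(\frac{\Delta}{2\pi}\Big)^{\ell}\,\mathbb E\int e^{-\xi^\top(I+cAWA^\top)\xi}\,d\xi=\Big(\frac c\pi\Big)^{\ell/2}\,\mathbb E\det(I+cAWA^\top)^{-1/2}. \tag{5}
$$

For $J\subseteq\{1,\dots,m\}$, let $\alpha_J\ge0$ be the principal minor of $A^\top A$ indexed by $J$, with $\alpha_\emptyset=1$. It vanishes when $|J|>\ell$. Expanding in principal minors gives

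$$
\det(I+cAWA^\top)=\det(I+cWA^\top A)=\sum_J\alpha_J\prod_{j\in J}cW_j ,
$$

and likewise $D:=\det(I+AA^\top)=\sum_J\alpha_J$. Apply Jensen's inequality to $x\mapsto x^{-1/2}$ with weights $\alpha_J/D$. Since $\mathbb E(cW_j)^{-1/2}=\sqrt{\pi/c}\ge1$, we obtain

$$
\mathbb E\det(I+cAWA^\top)^{-1/2}\le D^{-1/2}\sum_J\frac{\alpha_J}{D}\Big(\frac\pi c\Big)^{|J|/2}\le D^{-1/2}\Big(\frac\pi c\Big)^{\ell/2}.
$$

So (5) is at most $D^{-1/2}$. ∎

There are finitely many cuts. By (2), we can therefore fix $p$ so large that, for every $A=A_\Omega$ and every $b$, the probability in Lemma 3 is at most

$$
\rho:=e^{-(C-\varepsilon)} .
$$

This choice of $p$ does not depend on $T$ or $k$.

### Collisions at the destination

Fix messages $w\ne w'$. Run the network once with each, using the same random code and independent noises. Primes mark the second run.

**Lemma 4.** *For $T\ge N$, we have $\Pr(r=r')\le T^N\rho^{\,T-N}$.*

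*Proof.* Let $\Omega_t=\{i:r_i(t)\ne r'_i(t)\}$. Records that differ once differ forever, so

$$
\{s\}=\Omega_1\subseteq\Omega_2\subseteq\dots\subseteq\Omega_{T+1}.
$$

Call time $t$ a *stall* if $d\notin\Omega_t$ and $\Omega_{t+1}=\Omega_t$.

Condition on all code entries and noises used before time $t$. This determines all records $r_i(t)$ and $r'_i(t)$, and hence $\Omega=\Omega_t$. We claim that a stall has conditional probability at most $\rho$. We may assume $d\notin\Omega$, so that $\Omega$ is a cut.

A node outside $\Omega$ sends the same input in both runs. For $j\in\Omega$, the vector $G_j(t)\big(r_j(t)-r_j'(t)\big)$ is uniform, because the records differ. Also $v_j(t)$ is uniform and independent of $G_j(t)$. Hence $x_j(t)$ and $x'_j(t)$ are independent and uniform on $\mathcal X_p^{m_j}$. Different nodes use independent code entries.

Now condition also on the dithers at time $t$ and on the inputs outside $\Omega$. They contribute the same shift $b$ in both runs. The quantizer outputs outside $\Omega$ are then distributed exactly as in Lemma 3, with $A=A_\Omega$. A stall requires them to be congruent modulo $p$. This proves the claim.

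If $r=r'$, then $d$ lies in no $\Omega_t$. The set $\Omega_t$ grows fewer than $N$ times, so some $T-N$ times are all stalls. For a fixed set of $T-N$ times, successive conditioning bounds the probability of this by $\rho^{T-N}$. There are $\binom TN\le T^N$ such sets. ∎

### The true message passes

**Lemma 5.** *If $w$ is sent, then $\Pr\big(L(r\mid w)<\tau\big)\to0$ as $T\to\infty$, uniformly in $w$.*

*Proof.* List the network's $nT$ scalar quantizations in time order, breaking ties arbitrarily. Each has the form

$$
q=\operatorname{round}\big((\mu+z)/\Delta+u\big),
$$

where $\mu$ is the noiseless received value. Put $\eta=q-u-\mu/\Delta$. This equals $z/\Delta$ plus the rounding error.

The dither $u$ is fresh and uniform. So the rounding error is uniform on $[-\frac12,\frac12]$ and independent of $\mu$, $z$ and all earlier quantizations. Thus the $nT$ variables $\eta$ are i.i.d., with variance $\Delta^{-2}+\frac1{12}$ and density

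$$
\psi(\eta)=\Pr\big(|Z/\Delta-\eta|\le\tfrac12\big),\qquad Z\sim\mathcal N(0,1).
$$

Now fix the code and $w$. The earlier integers $q$ determine $\mu$. Given them, the next quantizer outputs a particular integer $q$ exactly when $|z/\Delta-\eta|\le\frac12$ for the corresponding $\eta$, apart from ties of probability zero. This has probability $\psi(\eta)$. So the observed list of all $nT$ integers has probability $\prod\psi(\eta)$. That list determines $r$, and therefore

$$
L(r\mid w)\ge\prod\psi(\eta).
$$

Over the random code and the noise, the variables $-\log\psi(\eta)$ are i.i.d. and nonnegative. Their mean is the differential entropy of $\psi$. It is at most $\gamma$, since the Gaussian maximizes entropy for a given variance. The law of large numbers completes the proof. ∎

### Proof of Proposition 2

Take $\varepsilon=(C-n\gamma-R)/3$, fix $p$ as above, and let $k=\lceil TR/\log p\rceil$. Suppose $w$ is sent, and let $w'\ne w$.

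Given the code and the first run, the second run has $r'=r$ with probability $L(r\mid w')$. Hence $\mathbb E\,L(r\mid w')=\Pr(r=r')$. By Markov's inequality and Lemma 4,

$$
\Pr(w'\text{ passes})\le\tau^{-1}\,T^N\rho^{\,T-N}.
$$

There are at most $pe^{TR}$ messages. So the probability that some wrong message passes is at most

$$
pe^{TR}\cdot e^{T(n\gamma+\varepsilon)}\cdot T^Ne^{-(T-N)(C-\varepsilon)}=p\,e^{N(C-\varepsilon)}\,T^Ne^{-\varepsilon T}\longrightarrow0 .
$$

Together with Lemma 5, this shows that the error probability averaged over the ensemble tends to zero. For each $T$, some fixed code does at least as well as the average.

It remains to check the power. If $a=1$, every input coordinate lies in $[-1,1]$, so the constraint holds at every time. This proves Theorem 1(a), and with it the theorem of [1].

Let $a=\sqrt3$. Because the $v_j(t)$ are fresh, a node's input coordinates are i.i.d. uniform on $\mathcal X_p$ in the ensemble, with mean square $1-p^{-2}$. Count it as an additional error if some node's empirical mean square exceeds $1-p^{-2}/2$. By the law of large numbers, there are still fixed codes with total error probability $\delta_T\to0$. Every coordinate has square at most $3$, so each node's expected mean square is at most $1-p^{-2}/2+3\delta_T$. This is below $1$ for large $T$. ∎

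## 4. The gap to capacity

Theorems 2.2 and 2.3 of [1] give gaps to capacity of

$$
2\sum_i M_i+(2+\log2)\sum_i N_i\qquad\text{and}\qquad N+4\sum_i M_i+(2+\log2)\sum_i N_i
$$

for full-duplex and half-duplex networks respectively. Both follow from Proposition 2, with smaller constants.

In the half-duplex model of [1], the input of node $j$ includes a mode $S_j\in\{\text{listen},\text{transmit}\}$. A listening node has $x_j=0$, and a transmitting node has $y_j=0$.

**Corollary 6.** *With either value of $\kappa$, the codes of Section 2 approach the capacity of a full-duplex network to within*

$$
(\log2)\sum_iM_i+\kappa\sum_{i\ne s}N_i .
$$

*With a fixed schedule, they approach the capacity of a half-duplex network to within this amount plus $N\log2$.*

*Proof.* We use the standard cut-set bound [11]. It says that capacity is at most the supremum, over joint input laws meeting the power constraints, of

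$$
\min_\Omega I(x_\Omega,S_\Omega;\,y_{\Omega^c}\mid x_{\Omega^c},S_{\Omega^c}).
$$

Fix such a law and a cut $\Omega$. Let $A_\Omega^S$ be $A_\Omega$ with the columns of listening nodes and the rows of transmitting nodes set to zero. Put

$$
C_\Omega(S)=\tfrac12\log\det\big(I+A_\Omega^S(A_\Omega^S)^\top\big),\qquad K_S=\mathbb E[x_\Omega x_\Omega^\top\mid S].
$$

By the chain rule and the Gaussian entropy bound, the mutual information is at most

$$
N\log2+\tfrac12\,\mathbb E\log\det\big(I+A_\Omega^SK_S(A_\Omega^S)^\top\big).
$$

For any $A$ and any positive semidefinite $K$,

$$
\begin{aligned}
\det(I+AKA^\top)&\le\det\big(I+A(I+K)A^\top\big)\\
&=\det(I+K)\det\big((I+K)^{-1}+A^\top A\big)\\
&\le\det(I+K)\det(I+AA^\top).
\end{aligned}
$$

Let $m\le2\sum_iM_i$ be the dimension of $x_\Omega$. The power constraint gives $\mathbb E\operatorname{tr}K_S\le m$. Concavity of the logarithm then gives $\mathbb E\log\det(I+K_S)\le m\log2$. Hence capacity is at most

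$$
\sup_{\text{law of }S}\ \min_\Omega\ \mathbb E\,C_\Omega(S)+(\log2)\sum_iM_i+N\log2 .
$$

By continuity, it suffices to consider laws of $S$ with rational probabilities. Realize such a law by a periodic schedule of $B$ slots. One period is a single use of a real network (1), in which each node has inputs for its transmit slots and outputs for its listening slots. That network has at most $Bn$ outputs, and its cut values are $B\,\mathbb E\,C_\Omega(S)$. By Proposition 2, every rate per slot below $\min_\Omega\mathbb E\,C_\Omega(S)-n\gamma$ is achievable.

For full-duplex networks, omit $S$ and the term $N\log2$. ∎

## 5. Two remarks

**Vector quantizers.** The proof allows any quantization lattice. Let $\Lambda\subset\mathbb R^B$ have covolume $1$ and second moment $\sigma^2(\Lambda)$ per dimension. Treat $B$ time steps as one. Quantize the $B$ samples of each real output to $\Delta\Lambda$, with a dither uniform on the Voronoi cell, and identify $\Lambda/p\Lambda$ with $\mathbb F_p^B$ through a basis. Lemma 3 uses only the volume of the cells and the fact that distinct cells congruent modulo $p\Lambda$ are far apart for large $p$. The bound in Lemma 5 uses only the second moment. So Proposition 2 holds with $\sigma^2(\Lambda)$ in place of $1/12$ in $\gamma$. Good quantization lattices such as those of [1] lower this term from $1/12$ towards $1/(2\pi e)$.

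**Multicast.** The destination transmits exactly as a relay does, and the ensemble depends on the channel gains only through the requirement that $p$ be large. A union bound over destinations therefore extends Theorem 1 to multicast, with $C$ replaced by its minimum over the destinations.
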